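\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fol}{\mathrm{Fol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On the Baum--Bott indices of foliations]{On the Baum--Bott indices of foliations\\ of projective spaces and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the algebraic relations among the Baum--Bott indices of a holomorphic foliation by curves. G\'omez-Mont and Luengo raised this question for the projective plane, where Lins Neto and Pereira answered it. We answer it for projective spaces of every dimension $n\geq3$ and for every degree $d\geq2$: the indices determine a generic foliation, up to projective equivalence, within a finite set. We also answer it for foliations of large degree on every smooth projective surface, by proving that the Baum--Bott map has maximal rank. For instance, the Baum--Bott formula is the only relation on del Pezzo and Abelian surfaces, while a K3 surface has exactly forty-four more.
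\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geq2$ and $L$ a line bundle on $X$. A \emph{foliation} with canonical bundle $L$ is a nonzero section $v$ of $T_X\otimes L$, taken up to a constant factor. At a zero $p$ of $v$, the linear part $Dv|_p$ is defined up to a scalar, and $p$ is \emph{non-degenerate} if this linear part is invertible. If $\sigma_1,\ldots,\sigma_n$ are the elementary symmetric functions of its eigenvalues, the \emph{Baum--Bott indices} at $p$ are the numbers $\sigma_1^{n-i}\sigma_i/\sigma_n$, $1\leq i<n$. When the trace is not zero, knowing them amounts to knowing the ratios of the eigenvalues.

By the theorem of Baum and Bott~\cite{BB}, the sum of each index over the singular points is a characteristic number. On a surface with canonical class $K$ there is one index at each point, $\beta_p=\mathrm{tr}^2(Dv|_p)/\det(Dv|_p)$, and
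\begin{equation}\label{eq:BB}
\sum_{v(p)=0}\beta_p=(L-K)^2.
\end{equation}

Consider an irreducible family of foliations whose generic member has $N$ singular points, all non-degenerate. The \emph{Baum--Bott map} sends such a foliation to its $(n-1)N$ indices. If its generic rank is $\rho$, these satisfy exactly $(n-1)N-\rho$ independent algebraic relations.

\begin{problem}\label{prob}
Find the generic rank of the Baum--Bott map.
\end{problem}

For $\PP^2$ this is a question of G\'omez-Mont and Luengo~\cite{GL}. Lins Neto and Pereira~\cite{LP} proved that in degree $d\geq2$ the rank is $N-1=d^2+d$, so that~\eqref{eq:BB} is the only relation. For $d=2$ the generic fiber consists of $240$ projective equivalence classes~\cite{LN}. For the related spectra of quadratic vector fields on $\C^2$, Kudryashov and Ram\'{\i}rez~\cite{KR} found a relation that no index theorem accounts for. For $\PP^n$ with $n\geq3$, Komatsudani-Quispe~\cite{KQ} bounded the rank from above and computed it when $d=2$ and $n$ is even. We know of no earlier solution for the remaining projective spaces and degrees, nor of one for other surfaces.

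\subsection{Foliations of projective spaces}
Let $V^n_d=H^0(\PP^n,T_{\PP^n}(d-1))$. This is the space of homogeneous vector fields of degree $d$ on $\C^{n+1}$ modulo multiples of the radial field.

\begin{theorem}\label{thm:Pn}
Let $n\geq3$ and $d\geq2$. The generic rank of the Baum--Bott map for foliations of degree $d$ on $\PP^n$ is
\[
\dim V^n_d-(n+1)^2=(n+1)\binom{n+d}{n}-\binom{n+d-1}{n}-(n+1)^2 .
\]
Its generic fiber is a finite union of orbits of $\mathrm{PGL}(n+1,\C)$.
\end{theorem}

For example, the thirty indices of a quadratic foliation of $\PP^3$ satisfy exactly ten independent relations, of which the theorem of Baum and Bott provides two.

\subsection{Foliations of projective surfaces}
On a surface, the number of indices and the number of parameters both grow like $L^2$, so the answer depends on lower-order terms.

We allow the surface to vary. Consider a smooth projective family of connected surfaces, over a smooth irreducible variety $B$, with injective Kodaira--Spencer maps. A single surface corresponds to $B$ being a point. Let $A$ and $M$ be line bundles on the family, with $A$ relatively ample. Let $\Fol_m$ be the space of triples $(S,L,[v])$, where $S$ is a fiber, $L$ is algebraically equivalent to $(M+mA)|_S$ and $[v]\in\PP H^0(T_S\otimes L)$. For a generic fiber, write $q=h^1(\mathcal O_S)$, $p_g=h^0(K)$, $\chi=\chi(\mathcal O_S)$ and $a=h^0(T_S)$.

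For large $m$ the space $\Fol_m$ is smooth and irreducible, and
\begin{equation}\label{eq:counts}
\begin{aligned}
N&=L^2-K\cdot L+12\chi-K^2,\\
\dim\Fol_m&=L^2-2K\cdot L+2K^2-10\chi-1+q+\dim B.
\end{aligned}
\end{equation}
The generic orbit of $\mathrm{Aut}^0(S)$ has dimension $a$ (see section~\ref{sec:conv}). Hence the rank is at most $N-1$ and at most $\dim\Fol_m-a$. There is no other restriction.

\begin{theorem}\label{thm:surf}
For every sufficiently large $m$, the generic rank of the Baum--Bott map on $\Fol_m$ is $\min(N-1,\ \dim\Fol_m-a)$. Equivalently, the number of independent relations besides~\eqref{eq:BB} is $\max(0,\delta)$, where
\[
\delta=K\cdot L+22\chi-3K^2-q+a-\dim B .
\]
\end{theorem}

For a fixed surface and large $m$ this gives the following.
\begin{itemize}
\item If $K\cdot A<0$, as on a del Pezzo surface, a generic collection of $N$ numbers satisfying~\eqref{eq:BB} is realized by a foliation.
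\item If $K\cdot A>0$, as on a surface of positive Kodaira dimension, the number of relations grows linearly with $m$.
\item There are $44$ further relations on a K3 surface and $22$ on an Enriques surface.
\item On Abelian and bielliptic surfaces $\delta=0$. A generic collection satisfying~\eqref{eq:BB} is realized by finitely many orbits, and by at least one.
\end{itemize}
Whenever $\delta\geq0$, the indices determine a generic foliated surface of the family up to finitely many isomorphism classes. We do not compute the number of classes in either theorem, nor an explicit bound for $m$.

Both proofs perturb foliations that vanish along a hypersurface, in the spirit of Hirschowitz's Horace method~\cite{Hi}. Lins Neto and Pereira already argue by induction on the degree, and we claim no novelty for the idea of perturbing a foliation multiplied by a linear form. For surfaces we also use the description of tangent spaces to determinantal varieties familiar from~\cite{Ei}, and a monodromy argument of uniform position type.

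\section{Proofs for projective spaces}

Two explicit calculations are needed in this section. They are gathered in section~\ref{sec:case}.

\subsection{The auxiliary vector field}
We bound ranks from below by semicontinuity. Suppose that a map $F(x,\eps)$ is holomorphic near $(x_0,0)$ and that, for each fixed $\eps\neq0$, it is a function of the eigenvalue ratios at some non-degenerate zeros of a foliation depending holomorphically on $x$. Then the generic rank of the Baum--Bott map is at least the rank of $F(\cdot,0)$ at $x_0$. Any other zeros may be ignored, since non-degenerate ones persist under all small perturbations.

\begin{lemma}\label{lem:aux}
Let $v,w$ be local vector fields, $H=\{h=0\}$ a smooth hypersurface and $t=v(h)|_H$. On $H\setminus\{t=0\}$ consider the vector field
\begin{equation}\label{eq:xi}
\xi=\frac{t\,w-w(h)\,v}{t^2}.
\end{equation}
Let $P$ be a non-degenerate zero of $\xi$ with simple eigenvalues $\nu_i$. Then $hv+\eps w$ has a zero tending to $P$ with eigenvalues $\lambda(\eps)$ and $\eps\lambda(\eps)\nu_i(\eps)$, where $\lambda(0)=t(P)$ and $\nu_i(0)=\nu_i$. These functions are holomorphic in $\eps$ and in any parameters.
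\end{lemma}

\begin{proof}
Take coordinates $(x,y)$ with $h=y$ and $v=t\partial_y$, and write $w=c\cdot\partial_x+b\partial_y$. Then $\xi=(c/t)\cdot\partial_x$. The equations $c=0$, $yt+\eps b=0$ have a simple solution at $P$ when $\eps=0$. At its continuation the linear part is
$\left(\begin{smallmatrix}\eps c_x&\eps c_y\\ O(\eps)&t+O(\eps)\end{smallmatrix}\right)$.
Apply the implicit function theorem to its characteristic polynomial.
\end{proof}

Let $\mathcal S(n,d)$ be the statement that the generic rank on $V^n_d$ is $\dim V^n_d-(n+1)^2$. By lemma~\ref{lem:fermat}, the generic orbit of $\mathrm{GL}(n+1,\C)$ has dimension $(n+1)^2$, so the rank is never larger. Thus $\mathcal S(n,d)$ says that, at a generic $Y$, the only first-order deformations preserving all ratios are the brackets $[\zeta,Y]$ with $\zeta$ linear.

The theorem of Lins Neto and Pereira gives $\mathcal S(2,2)$, since $6=15-9$. We will prove:
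\begin{enumerate}
\item $\mathcal S(n-1,d)$ implies $\mathcal S(n,d)$ if $n\geq4$ or $(n,d)=(3,2)$;
\item $\mathcal S(3,d-1)$ implies $\mathcal S(3,d)$ if $d\geq3$.
\end{enumerate}
Theorem~\ref{thm:Pn} follows from these two implications.

\subsection{Raising the dimension}
Use homogeneous coordinates $(z,x)$ with $x\in\C^n$, and put $\ell=\sum x_i$. After a linear choice of representatives for each $V^{n-1}_k$, every element of $V^n_d$ is uniquely $f\partial_z+w$, with $f$ a form of degree $d$ and $w\in\bigoplus_jz^jV^{n-1}_{d-j}$.

Apply lemma~\ref{lem:aux} to $f\partial_z+\eps w$ in the chart $\ell=1$. On each sheet of $\{f=0\}$, the field $\xi$ projects to $\bar w/f_z$, where $\bar w$ is the projection of $w$ to $\PP^{n-1}$. It suffices to show that the map from $(f,w)$ to the eigenvalues of $\xi$ has a kernel of dimension at most $(n+1)^2$ at the point
\[
f=z^d-\ell^d,\qquad w=Y,
\]
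where $Y\in V^{n-1}_d$ is generic. Let $Z$ be the singular set of $Y$. The sheets are $z=\omega$ with $\omega^d=1$.

Write a vector of the kernel as $\dot f=\sum z^jg_{d-j}(x)$, $\dot w=\sum z^jw_{d-j}(x)$. The sheet $z=\omega$ moves with velocity $-\dot f/f_z$, so $\log f_z$ varies along it by
\[
\frac1d\sum_{j=0}^d(j-d+1)\,\omega^jg_{d-j}.
\]
As $Y$ does not depend on $z$, the variation of $\bar w$ is $\sum_{j=0}^{d-1}\omega^ju_j$, where
\[
u_0=w_d+\ell^dw_0,\qquad u_j=\ell^jw_{d-j}\quad(1\leq j\leq d-1).
\]
Let $\lambda$ be any eigenvalue of $Y$ at $p\in Z$, and let $\partial_u$ denote its variation along $u$. Separating the powers of $\omega$, we get
\begin{equation}\label{eq:sep}
\partial_{u_0}\log\lambda=\frac{(1-d)g_d(p)+g_0}{d},\qquad
\partial_{u_j}\log\lambda=\frac{j-d+1}{d}\,g_{d-j}(p).
\end{equation}
The right-hand sides are the same for all the eigenvalues at $p$. By $\mathcal S(n-1,d)$, $u_j=[\zeta_j,Y]$ for a linear field $\zeta_j$, and then
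\[
\partial_{u_j}\log\lambda=(d-1)\,\zeta_j(\ell)(p).
\]
When $d=2$, equation~\eqref{eq:sep} therefore gives $\zeta_1(\ell)=0$.

For $j\geq1$ the field $u_j$ is divisible by $\ell$, so it vanishes by lemma~\ref{lem:fermat}. By the same lemma, a form of degree at most $d$ is determined by its values on $Z$. Hence $g_{d-j}=0$ for $1\leq j\leq d-2$, and $g_d$ is determined by $g_0$ and $u_0$. The vector is thus determined by $(g_0,g_1,w_0,\zeta_0)$, that is, by $1+n+n+n^2$ numbers. This proves the first implication.

\subsection{Raising the degree}
Now $x\in\C^3$ and $d\geq3$. Fix a generic $v\in V^3_{d-1}$. For a linear form $\sigma(x)$, identify the plane $H=\{z=\sigma\}$ with $\PP^2$ by projection. A vector field of degree $k$ along $H$ is a pair $(b,X)$: the form $b$, of degree $k$, is the derivative of $z-\sigma$, and $X\in V^2_k$ is the projection. Let $W_k$ be the space of such pairs. Restriction maps $V^3_k$ onto $W_k$ with kernel $(z-\sigma)V^3_{k-1}$. Let $(t,Y)$ be the pair given by $v$; it depends on $\sigma$.

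For $0\leq k\leq d$, $(b,X)\in W_k$ and linear forms $h_{k+1},\ldots,h_d$, put
\[
\xi_k=h_{k+1}\cdots h_d\,\frac{tX-bY}{t^2},\qquad
r_k=3+\dim W_k-s_k+2(d-k),
\]
where $s_k$ is the dimension of the space of ternary forms of degree $k-d+1$.

\begin{lemma}\label{lem:nested}
At some point, the eigenvalues of $\xi_k$ at its non-degenerate zeros with simple spectrum have rank at least $r_k$, as functions of $(\sigma,b,X,h_{k+1},\ldots,h_d)$.
\end{lemma}

The second implication follows. Indeed, $\xi_d$ is the auxiliary field of $(z-\sigma)v+\eps w$. The ratios at the zeros close to those of $v$ tend to the ratios of $v$, which do not depend on $\sigma$ or $w$. So the rank on $V^3_d$ is at least
\[
\dim V^3_{d-1}-16+r_d=\dim V^3_{d-1}-16+\dim W_d=\dim V^3_d-16 .
\]

\begin{proof}[Proof of lemma~\ref{lem:nested}]
For $k=0$ we work at $\sigma=0$, $X=0$, $b=-1$. The variation of $tX-bY$ with respect to $(\sigma,X)$ is $\sigma Y_1+tX$, where $Y_1\in V^2_{d-2}$ is the derivative in $z$ of the projection of $v$. The triple $(Y,Y_1,t)$ is generic, so the ratios have rank $6$ by lemma~\ref{lem:jou}.

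Varying $b$ and the $h_i$ does not change the ratios. The eigenvalues then record the values of $bh_1\cdots h_d$ on the singular set $Z$ of $Y$. The variations of this product form a space of dimension $2d+1$, and they vanish at the three vertices of the triangle $h_1h_2h_3=0$. By the Koszul resolution of $Z$, the forms of degree $d$ vanishing on $Z$ have dimension $h^0(\Omega_{\PP^2}(2))=3$. No nonzero one vanishes at three generic points. The rank is thus at least $6+2d+1=r_0$.

For $k\geq1$, start from generic data of rank at least $r_{k-1}$, with pair $w'=(b',X')\in W_{k-1}$. Take $(b,X)=h_kw'+\eps w''$, where $w''\in W_k$. The old zeros persist, and the limits of their eigenvalues do not depend on $w''$. By lemma~\ref{lem:aux}, new zeros appear near the zeros $P$ of
\[
s=(v\wedge w'\wedge w'')|_C,\qquad C=\{h_k=0\}.
\]
From each of them we obtain two limit functions. The first is the value at $P$ of
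\[
\psi=h_{k+1}\cdots h_d\,\frac{tX'(h_k)-b'Y(h_k)}{t^2}\Big|_C,
\]
which is not constant because it has poles at $t=0$. The second is the eigenvalue at $P$ of the auxiliary field on $C$, a field that is linear in $s$.

The fields $v$ and $w'$ are independent at every point of the generic line $C$. The restrictions $w''|_C$ with $s=0$ are therefore their combinations, which form a space of dimension $s_k-s_{k-1}+2$. So $s$ ranges over a vector space of dimension $r_k-r_{k-1}$, without base points. Choose $s$ generic. If a variation $\dot s$ preserves every $\psi(P)$, it does not move the points $P$, so $\dot s$ is a multiple of $s$. If it also preserves the second function, then $\dot s=0$. The rank increases by at least $r_k-r_{k-1}$.
\end{proof}

\subsection{Two case studies}\label{sec:case}
The assertions below are open conditions, so it suffices to check each on one example.

\begin{lemma}\label{lem:fermat}
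Let $n\geq3$, $d\geq2$, $\ell=\sum_{i=1}^nx_i$, and let $Y\in V^{n-1}_d$ be generic. Its singular set lies on no hypersurface of degree $d$. A linear field $\zeta$ vanishes if $[\zeta,Y]$ is radial. It also vanishes if $[\zeta,Y]$ is radial along $\ell=0$, provided that $n\geq4$, or that $(n,d)=(3,2)$ and $\zeta(\ell)=0$.
\end{lemma}

\begin{proof}
Take $Y=\sum x_i^d\partial_i$. A form of degree $d$ vanishing at the singular points with $x_n\neq0$ is $\sum_{i<n}c_i(x_i^d-x_ix_n^{d-1})$. Evaluating at the coordinate points gives $c_i=0$.

Let $\zeta=\sum\zeta_{ij}x_j\partial_i$. The bracket is radial when, for some form $c$ and all $i$,
\[
d\,x_i^{d-1}\sum_j\zeta_{ij}x_j-\sum_j\zeta_{ij}x_j^d=c\,x_i .
\]
The powers $x_j^d$, $j\neq i$, are independent on $x_i=0$. They remain so on $x_i=\ell=0$ if $n\geq4$. In these cases $\zeta$ is diagonal and $c=(d-1)\zeta_{ii}x_i^{d-1}$ for every $i$, which forces $\zeta=0$.

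If $(n,d)=(3,2)$, setting $x_i=\ell=0$ gives $\zeta_{i,i+1}=-\zeta_{i,i+2}=:\alpha_i$, with indices modulo $3$. The condition $\zeta(\ell)=0$ gives $\zeta_{ii}=\alpha_{i+1}-\alpha_{i+2}$. On $\ell=0$ we then have
\[
c=(\alpha_{i+1}-\alpha_{i+2})x_i+3\alpha_i(x_{i+1}-x_{i+2}).
\]
Comparing $i=1$ and $i=2$ at $(1,-1,0)$ gives $\alpha_1=\alpha_2$, and by symmetry all the $\alpha_i$ agree. Since $x_2-x_3\neq x_3-x_1$ on $\ell=0$, they vanish.
\end{proof}

\begin{lemma}\label{lem:jou}
Let $k\geq2$, and let $Y\in V^2_k$, $Y_1\in V^2_{k-1}$ and a form $t$ of degree $k$ be generic. The derivatives at $Y$ of the eigenvalue ratios along the six vectors $x_iY_1$, $t\partial_i$ are linearly independent.
\end{lemma}

\begin{proof}
Multiplying $Y$, $Y_1$ and $t$ by a generic form of degree $k-2$ reduces the claim to $k=2$. With indices modulo $3$, take
\[
Y=\sum x_i^2\partial_{i+1},\qquad Y_1=x_0\partial_0,\qquad t=\sum x_i^2 .
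\]
The singular points are the solutions $p_\eta=(\eta,\eta^2,\eta^4)$, $\eta^7=1$, of $Y(x)=x$. Let $\omega=e^{2\pi\sqrt{-1}/3}$. At $p_1$ the eigenvalues of the foliation are $2\omega^{\pm1}-1$. The eigenvalue $2\omega$ of $DY$ has right and left eigenvectors $(\omega^{-j})_j$ and $(\omega^j/3)_j$.

Perturb $Y$ along $x_jx_l\partial_i$. The solution of $Y(x)=x$ moves with $\sum\dot x_r=-1$, so this eigenvalue varies by $(\omega^{i-j}+\omega^{i-l}-2\omega)/3$. The other one varies by the conjugate amount. Multiplying by $2\bar\omega-1$ and taking imaginary parts, we find that the logarithm of the ratio varies by a fixed nonzero multiple of
\[
c_{i-j}+c_{i-l},\qquad (c_0,c_1,c_2)=(-1,0,4).
\]
By diagonal symmetry, the value at $p_\eta$ is this one times $\eta^{2^j+2^l-2^i}$. So the $x_jY_1$ give $-2\eta$, $3\eta^2$, $-\eta^4$, and the $t\partial_i$ give $-2\eta+8\eta^3$, $-2\eta^2+8\eta^6$, $-2\eta^4+8\eta^5$. These six functions of $\eta$ are independent.
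\end{proof}

\section{Proofs for surfaces}

\subsection{Introduction}\label{sec:conv}
We write line bundles additively and shrink $B$ when necessary. Fix $k$ so large that, on every fiber, each line bundle $C$ algebraically equivalent to $kA$ has the following properties:
\begin{itemize}
\item $C$ and $\Omega_S(K+C)$ separate $2$-jets at any $p_g+a+3$ points;
\item $H^1(C)=H^2(C)=H^1(T_S(-C))=0$;
\item its curves have genus $g>p_g+3$.
\end{itemize}
These curves, also denoted by $C$, form on each surface a smooth family of dimension
\[
c=q+\chi(C)-1=p_g+\tfrac12(C^2-K\cdot C).
\]

Next take $m$ large with respect to $k$. In particular, $T_S\otimes L$ and $2L-K$ have no higher cohomology, and $T_S\otimes L$ separates $1$-jets at any $p_g+a+3$ points. The space of foliations with that many marked zeros is then irreducible, and the positions and linear parts of these zeros are arbitrary. Hence, for a generic $F=[v]$ with singular set $Z$:
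\begin{itemize}
\item all singular points are non-degenerate, with eigenvalues $\lambda\neq\pm\mu$;
\item any $p_g$ points of $Z$ impose independent conditions on $H^0(K)$;
\item no nonzero vector field on $S$ vanishes on $Z$.
\end{itemize}
A vector field preserving $F$ vanishes on $Z$, so the orbit of $F$ has dimension $a$.

Let $\rho_m$ be the generic rank on $\Fol_m$, and define the nonnegative integers
\[
\gamma_m=N-1-\rho_m,\qquad \kappa_m=\dim\Fol_m-a-\rho_m .
\]
Put $\bar\gamma=\min(\gamma_m,1)$, $\bar\kappa=\min(\kappa_m,1)$ and $e=(2L-K+C)\cdot C$. By~\eqref{eq:counts}, passing from $m$ to $m+k$ increases $N$ by $e$ and $\dim\Fol_m$ by $e-K\cdot C$.

\begin{proposition}\label{prop:step}
For all large $m$,
$\ \rho_{m+k}\geq\rho_m+e+\min(\bar\gamma,\ \bar\kappa-K\cdot C)$.
\end{proposition}

\begin{proof}[Proof of theorem~\ref{thm:surf}]
The proposition gives
\[
\gamma_{m+k}\leq\gamma_m-\min(\bar\gamma,\bar\kappa-K\cdot C),\qquad
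\kappa_{m+k}\leq\kappa_m-\min(\bar\gamma+K\cdot C,\bar\kappa).
\]
Follow each class of $m$ modulo $k$. If $K\cdot C<0$, then $\gamma_m$ decreases to zero and stays there. If $K\cdot C>0$, the same holds for $\kappa_m$. If $K\cdot C=0$, both decrease until one of them vanishes, and that one remains zero.
\end{proof}

The rest of the section proves proposition~\ref{prop:step}.

\subsection{Residues on a curve}
Let $C$ be a smooth curve of genus $g\geq2$ and $T\subset C$ a finite set. The space $H^1(T_C(-T))$ of first-order deformations of $(C,T)$ is dual to $H^0(2K_C+T)$. For $J\subset T$, let $W_J\subset H^1(T_C(-T))$ be the annihilator of $H^0(2K_C+T-3J)$.

\begin{proposition}\label{prop:curve}
Suppose $|T|\geq24g$. Let $V\subset H^1(T_C(-T))$ be a subspace with $V\cap W_J=0$ whenever $|J|\leq6g$. Let $\xi\in H^0(T_C(2T))$ be generic, and consider the residues $r_P$ of the form $1/\xi$ at its $e=2|T|+2-2g$ simple poles. On the first-order deformations of $(C,T,\xi)$ whose class lies in $V$, the differentials $dr_P$ have rank at least
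\[
\min(e-1,\ e+1-g+\dim V).
\]
\end{proposition}

\begin{proof}
Let $U\subset H^0(2K_C+T)$ be the annihilator of $V$. Define a map, linear in $\xi$, by
\[
M_\xi\colon U\to H^1(C\setminus T,\C),\qquad \phi\mapsto[\phi\,\xi].
\]

Suppose that $\sum c_P\,dr_P=0$. Varying only $\xi$ gives $\sum c_P\Res_P\vartheta=0$ for every form $\vartheta$ with at least double zeros on $T$ and at most double poles at the points $P$. By Serre duality there is an $f\in H^0(\mathcal O(2T))$ with $f(P)=c_P$ and $df(P)=0$. Then $\phi=df\cdot(1/\xi)$ belongs to $H^0(2K_C+T)$. By lemma~\ref{lem:stokes} it lies in $U$, hence in $\ker M_\xi$. So the rank is at least $e-1-\dim\ker M_\xi$.

The source and target of $M_\xi$ have dimensions $|T|+3g-3-\dim V$ and $|T|+2g-1$. It therefore suffices to find one $\xi$ for which $M_\xi$ is injective or surjective.

For $I\subset T$ with $|I|\geq2g$, put $E_I=H^0(T_C(2I))$. A generic $\xi\in E_I$ has double poles on $I$ and no zeros on $T\setminus I$. Since exact forms have no residues, $\ker M_\xi\subset H^0(2K_C+I)$. Start with $|I|=2g$, so that this kernel has dimension at most $5g-3$. Add points to $I$, one at a time, as long as this lowers the generic dimension of the kernel. We stop with $|I|\leq7g-3$. A generic $\xi\in E_I$ then maximizes the rank of $M_\xi$ in every $E_{I\cup\{x\}}$, $x\in T$.

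Assume that $M_\xi$ is neither injective nor surjective. Take $\phi\neq0$ in its kernel and a linear form $\Lambda\neq0$ vanishing on its image. For $\xi'\in E_{I\cup\{x\}}$ we have $\Lambda(M_{\xi'}\phi)=0$, since otherwise $M_{\xi+\eps\xi'}$ would have larger rank. These spaces span $E_T$. Thus $\Lambda$ kills the class of every form in $\phi E_T$, that is, of every form with divisor at least $\operatorname{div}\phi-2T$.

The differential $\phi$ has fewer than $11g$ zeros, counted with multiplicity. Hence $J=\{x\in T:\ord_x\phi\geq2\}$ has fewer than $6g$ points. We claim that every class without residues on $J$ has a representative in $\phi E_T$.

Represent the class by $\vartheta\in H^0(K_C+2T)$. We seek $f\in H^0(\mathcal O(T))$ with $\vartheta-df\in\phi E_T$. This imposes conditions only at the zeros of $\phi$. At a simple zero lying in $T$, we must cancel the double pole of $\vartheta$. At any other zero $x$, the form $\vartheta$ has a local meromorphic primitive, and we must match at most $\ord_x\phi+1$ of its coefficients. We are thus prescribing $f$ on a divisor $\Delta$ of degree less than $22g$. This is possible because $H^1(\mathcal O(T-\Delta))=0$, which proves the claim.

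It follows that $\Lambda=\sum_{x\in J}\lambda_x\Res_x$. The linear form $\phi'\mapsto\sum\lambda_x\Res_x(\phi'\xi)$ on $H^0(2K_C+T)$ belongs to $V\cap W_J$. It is nonzero, because $-2\leq\ord_x\xi\leq0$ and $\phi'$ can be prescribed arbitrarily on $3J$. This contradicts the hypothesis.
\end{proof}

\subsection{Moving the tangency points}
Fix a generic $F=[v]\in\Fol_m$ and a set $\Pi\subset Z$ of $j\leq p_g+2$ points. Fix also a vector $u$ tangent to $\Fol_m$ at $F$ that is either zero or not tangent to the orbit. Let $\mathfrak L$ be the linear system of curves in $|kA|$ through $\Pi$.

For $C=\{h=0\}$ in $\mathfrak L$, let $T$ be the divisor of $t=v(h)|_C$. It contains $\Pi$, and its degree $(L+C)\cdot C$ tends to infinity with $m$. A generic $C$ is smooth, avoids $Z\setminus\Pi$, and is tangent to no eigendirection at $\Pi$. Its divisor $T$ is reduced, since a multiple tangency at a point of $S\setminus Z$ imposes three conditions on $h$.

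For $r\leq a+1$, the tuples $(C,x_1,\ldots,x_r)$ with distinct $x_i\in T\setminus Z$ form an open subset of a projective bundle over an open subset of $S^r$. This variety is irreducible, of dimension $\dim\mathfrak L$. We draw two consequences.
\begin{enumerate}
\item[(i)] As $C$ varies, the monodromy is transitive on $T\setminus\Pi$.
\item[(ii)] Given a space of sections of a line bundle on $S$, of dimension at most $a+1$, no nonzero element vanishes on $T\setminus\Pi$ for generic $C$.
\end{enumerate}

Consider the manifold of pairs $(F',C')$ near $(F,C)$ in which $C'$ passes through the continuation of $\Pi$. Let $\widetilde V$ be the space of its tangent vectors at $(F,C)$ that project into $\C u$. Then
\[
\dim\widetilde V=c-j+\dim\C u\leq c+1.
\]
Let $\theta\colon\widetilde V\to H^1(T_C(-T))$ give the induced deformation of $(C,T)$.

\begin{lemma}\label{lem:support}
For large $m$ and generic $C\in\mathfrak L$, we have $\theta^{-1}(W_J)=0$ whenever $|J|\leq6g$.
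\end{lemma}

\begin{proof}
The span of all these spaces $\theta^{-1}(W_J)$ has dimension at most $c+1$. Its image therefore lies in some $W_J$ with $|J|\leq6g(c+1)$. If $3|J\cup J'|\leq|T|$, the sections of $2K_C+T$ can be prescribed on $3(J\cup J')$, so $W_J\cap W_{J'}=W_{J\cap J'}$. For $|T|\geq36g(c+1)$ there is thus a unique smallest such $J$. It is defined algebraically in terms of $C$, so it is invariant under monodromy. By (i) it is contained in $\Pi$. It remains to show that $\theta(y)\in W_\Pi$ implies $y=0$.

The vector $y$ deforms the pair $(S,C)$, with a class $[y]\in H^1(T_S(-\log C))$. Consider the sequence
\[
0\to T_S(-C)\to T_S(-\log C)\to T_C\to0 .
\]
The image of $[y]$ in $H^1(T_C)=H^0(2K_C)^*$ annihilates the restriction of $H^0(\Omega_S(K+C))$, by exactness. It also annihilates $H^0(2K_C-2\Pi)$, since $\theta(y)\in W_\Pi$. These two spaces span $H^0(2K_C)$, by the choice of $k$. As $H^1(T_S(-C))=0$, we get $[y]=0$.

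Consequently $y$ projects to zero in $B$, and it moves $C$ as some vector field $\zeta$ on $S$ does. Subtract from $y$ the infinitesimal action of $\zeta$. The resulting vector $y'$ has the same image under $\theta$ and leaves $S$ and $C$ fixed. It deforms $v$ by some $\dot v$, defined locally modulo $v$.

If $\dot x$ is the velocity of $x\in T$, then $\theta(y')$ is, up to sign, $\phi\mapsto\sum_x\Res_x(\phi\,\dot x)$. For $x\notin\Pi$, some $\phi\in H^0(2K_C+x-2\Pi)$ has a pole at $x$, and it lies in $H^0(2K_C+T-3\Pi)$. Hence $\dot x=0$. This means that $\dot v(h)$ vanishes at $x$, and so does $v\wedge\dot v\in H^0(2L-K)$.

The sections $v\wedge\dot v$ that can arise from $u$ and from vector fields on $S$ form a space of dimension at most $a+1$, independent of $C$. By (ii), $v\wedge\dot v=0$. Since $v$ has isolated zeros, $y'=0$. So $y$ is the action of $\zeta$, and it projects into $\C u$. The choice of $u$ and the finiteness of the stabilizer of $F$ give $\zeta=0$.
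\end{proof}

\subsection{Proof of proposition~\ref{prop:step}}
Let $F=[v]$ be generic. Choose $Z_0\subset Z$, with $|Z_0|=\rho_m$, so that near $F$ the indices $\beta=(\beta_p)_{p\in Z_0}$ are independent and determine all the others. Put
\[
i=1+\bar\gamma,\qquad j=i+p_g .
\]
Since $|Z\setminus Z_0|=\gamma_m+1\geq i$, we may choose $\Pi=\{p_1,\ldots,p_j\}\subset Z$ with $p_1,\ldots,p_i\notin Z_0$. Near $F$ we have relations
\[
R_r:=\beta_{p_r}-\Phi_r(\beta)=0,\qquad 1\leq r\leq i,
\]
with $\Phi_r$ holomorphic. If $\kappa_m>0$, take $u\in\ker d\beta$ not tangent to the orbit. Otherwise take $u=0$. Throughout, we use local holomorphic choices of $v$, of $h$ and of trivializations near $Z$.

\subsubsection{The first limit}
Let $C=\{h=0\}$ avoid $Z$ and have reduced tangency divisor $T$. For $w\in H^0(T_S\otimes(L+C))$, put $s=(v\wedge w)|_C$. The auxiliary field~\eqref{eq:xi} is $\xi=\iota_{dh}s/t^2$, and $s\mapsto\xi$ identifies $H^0(C,2L-K+C)$ with $H^0(T_C(2T))$. Suppose that $s$ has $e$ simple zeros $P$, none in $T$.

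The foliation $[hv+\eps w]$ belongs to $\Fol_{m+k}$. By lemma~\ref{lem:aux}, its index near $P$, multiplied by $\eps$, tends to $r_P=\Res_P(1/\xi)$. Near $p\in Z$ it is given by $v+\eps w/h$, and we write its index there as $\beta_p+\eps D_p+O(\eps^2)$. Hence $R_r/\eps$ tends to
\[
\ell_r=D_{p_r}-\sum_{p\in Z_0}\frac{\partial\Phi_r}{\partial\beta_p}D_p .
\]
So $\rho_{m+k}$ is at least the rank of $(\beta,r_P,\ell_r)$ as a function of $(F,C,w)$.

\subsubsection{The rank of the residues}
The functions $\beta$ and $r_P$ depend only on $(F,C,s)$, and they still make sense when $C$ passes through $\Pi$. Let $\mathcal B$ be the manifold of all triples $(F,C,s)$, with $s\in H^0(C,2L-K+C)$ arbitrary, near a triple with $C\in\mathfrak L$ and $s$ generic. Let $\mathcal B_0\subset\mathcal B$ be the submanifold where $C\supset\Pi$.

By lemma~\ref{lem:support}, proposition~\ref{prop:curve} applies to $V=\theta(\widetilde V)$, which has dimension $c-j+\bar\kappa$. We have $1-g+c=p_g-K\cdot C$, and $d\beta$ vanishes on the directions under consideration. So the rank of $(\beta,r_P)$ on $\mathcal B_0$ is at least
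\begin{equation}\label{eq:rank0}
\rho_m+\min(e-1,\ e-K\cdot C+\bar\kappa-i).
\end{equation}
We will approach $\mathcal B_0$ through triples that come from some $w$, and show that the $\ell_r$ add $i$ to this rank.

\subsubsection{The Jacobi relations}
Consider the Koszul sequence
\[
0\to\mathcal O_S\to T_S\otimes L\xrightarrow{\,v\wedge\,}\mathcal I_Z(2L-K)\to0 .
\]
Twisting by $C$ shows that every section of $2L-K+C$ vanishing on $Z$ has the form $v\wedge w$, since $H^1(C)=0$. The untwisted sequence shows that the restriction of $H^0(2L-K)$ to $Z$ has corank $h^2(\mathcal O_S)=p_g$. By the global residue theorem~\cite[chapter~5]{GH}, the values $(z_p)_{p\in Z}$ of a section satisfy
\begin{equation}\label{eq:jacobi}
\sum_{p\in Z}\frac{\eta(p)\,z_p}{\det(Dv|_p)}=0\qquad\text{for all }\eta\in H^0(K).
\end{equation}
These $p_g$ conditions are independent, so they characterize the restrictions.

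Extend $s$ to a section $\tilde s$ on $S$, holomorphically over $\mathcal B$. The functions $h(p_l)/\tilde s(p_l)$, $1\leq l\leq j$, are coordinates transverse to $\mathcal B_0$. Complete them by coordinates $y$ on $\mathcal B_0$, and set
\[
h(p_l)/\tilde s(p_l)=\tau/z_l .
\]
Then $z_p=\tau\tilde s(p)/h(p)$ equals $z_l$ at $p_l$, and is $O(\tau)$ on $Z\setminus\Pi$.

Impose~\eqref{eq:jacobi} on these values. At $\tau=0$ this defines a linear subspace of $\C^j$. Any $i$ of the $z_l$ are coordinates on it, because any $p_g$ points of $Z$ impose independent conditions on $H^0(K)$. Near a point of this subspace with all $z_l\neq0$, we may therefore solve for $z_{i+1},\ldots,z_j$ as holomorphic functions of $(y,z_1,\ldots,z_i,\tau)$.

There are then sections $G\in H^0(2L-K)$, with $G(p)=z_p$, and $w_1$, both holomorphic in these variables, such that
\begin{equation}\label{eq:w1}
v\wedge w_1=\tau\tilde s-hG .
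\end{equation}
For $\tau\neq0$ the curve $C$ avoids $Z$, and $w=w_1/\tau$ satisfies $(v\wedge w)|_C=s$.

\subsubsection{The second limit}
For $p\notin\Pi$ we have $D_p=O(\tau^{-1})$. At $p_l$, put $s_l=\tilde s(p_l)$, so that $h(p_l)=\tau s_l/z_l$. The value of $w/h$ there is $O(\tau^{-2})$, while its derivative is
\[
-\tau^{-3}(z_l/s_l)^2\,w_1(p_l)\otimes dh+O(\tau^{-2}).
\]
Only this derivative contributes to the leading term of $D_{p_l}$.

Take coordinates in which the linear part of $v$ is $\lambda x_1\partial_1+\mu x_2\partial_2$, and write $dh=h_1dx_1+h_2dx_2$. At $\tau=0$, the linear terms of~\eqref{eq:w1} give
\[
w_1(p_l)=z_l\,(h_2/\mu,\ -h_1/\lambda).
\]
The variation of $\log(\lambda/\mu)$ thus has leading term $-2\tau^{-3}z_l^3h_1h_2/(\lambda\mu s_l^2)$. Hence
\[
\lim_{\tau\to0}\tau^3D_{p_l}=k_l\frac{z_l^3}{s_l^2},\qquad
k_l=-2\Big(\frac\lambda\mu-\frac\mu\lambda\Big)\frac{h_1h_2}{\lambda\mu}.
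\]
Here $k_l\neq0$, since $\lambda\neq\pm\mu$ and $C$ is tangent to no eigendirection. The functions $\tau^3\ell_r$ extend holomorphically to $\tau=0$, where they equal
\[
k_r\frac{z_r^3}{s_r^2}+\sum_{l>i}c_{rl}\,k_l\frac{z_l^3}{s_l^2},
\]
with coefficients $c_{rl}$ depending only on $F$.

Their Jacobian with respect to $z_1,\ldots,z_i$ is a polynomial in the $s_l^{-2}$. It is nonzero when we set $s_l^{-2}=0$ for $l>i$. The values of $s$ on $\Pi$ are arbitrary, so the Jacobian is nonzero for generic $s$.

At $\tau=0$ the functions $\beta$ and $r_P$ depend only on $y$. Adding $i$ to~\eqref{eq:rank0}, we obtain
\[
\rho_{m+k}\geq\rho_m+\min(e+\bar\gamma,\ e-K\cdot C+\bar\kappa).
\]
This proves proposition~\ref{prop:step}.\qed

\appendix
\section{A variation formula for residues}

The following is a standard computation with periods, included for completeness.

\begin{lemma}\label{lem:stokes}
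Let $\alpha$ be a form on $C$ with double zeros on $T$, simple poles at points $P$ with residues $r_P$, and no other zeros or poles. Let $f\in H^0(\mathcal O(2T))$ satisfy $df(P)=0$ for all $P$. Consider a deformation of $(C,T,\alpha)$ that preserves these orders, with class $\theta\in H^1(T_C(-T))$. Then $\sum_Pf(P)\,\dot r_P$ is a universal nonzero multiple of $\langle\theta,\alpha\,df\rangle$.
\end{lemma}

\begin{proof}
In suitable local coordinates the deformed form is $z^2dz$ near each point of $T$ and $r_P\,dz/z$ near $P$. Trivialize the family by diffeomorphisms that preserve these coordinates. The derivative $\dot\alpha$ is a smooth closed form away from the poles. It vanishes near $T$ and equals $\dot r_P\,dz/z$ near $P$. Its $(0,1)$-part is $\mu\alpha$, where $\mu$ is a Beltrami differential representing $\theta$. By Stokes' theorem,
\[
\int_Cdf\wedge\mu\alpha=\int_Cdf\wedge\dot\alpha=-2\pi\sqrt{-1}\,\sum_Pf(P)\,\dot r_P .
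\]
Up to normalization, the left-hand side is the Serre pairing of $\theta$ with $\alpha\,df$.
\end{proof}

\end{document}
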